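\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}

\title{Contact homology of toroidal manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourgeois and Colin proved that a closed, orientable, irreducible, toroidal
3--manifold has infinitely many hypertight contact structures with different
contact homologies. We give a shorter proof. It replaces the computation of
contact homology by two estimates: a local lower bound, which comes from
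Stokes' theorem, and a finiteness statement, which comes from an intersection
number in one covering space.

\smallskip\noindent{\bf R\'esum\'e.}
Nous simplifions la preuve d'un th\'eor\`eme de Bourgeois et Colin sur les
vari\'et\'es toro\"\i dales, en rempla\c cant le calcul de l'homologie de
contact par une minoration locale et un \'enonc\'e de finitude.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a short proof of the following result.

\begin{theorem}[Bourgeois--Colin \cite{BC}]\label{main}
Let $V$ be a closed, orientable, irreducible 3--manifold containing an
incompressible torus. There are infinitely many hypertight contact structures
on $V$ which are pairwise non-isotopic and are distinguished by their contact
homology.
\end{theorem}

Infinite families of tight structures on these manifolds were first found by
Colin \cite{Co} and by Honda, Kazez and Mati\'c \cite{HKM}, by inserting $k$
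layers of Giroux torsion along the torus. Bourgeois and Colin compute the
contact homology of the resulting structures $\xi_k$ in a well-chosen free
homotopy class. They use the Jaco--Shalen--Johannson decomposition, the
Jaco--Shalen theorems on singular annuli, and control up to $\eps$ of certain
slopes near the torus. Their argument branches according to the boundary slopes
of a surface, to whether the torus separates, and to whether it bounds a twisted
$I$--bundle. Torus bundles need a further argument about holomorphic curves.

We do not compute the homology. We extract a number $\rho$ from it and show that,
for some $c>0$ and all large $k$,
\begin{equation}\label{goal}
ck\le\rho(\xi_k)<\infty .
\end{equation}
Then $\rho$ takes infinitely many values, which proves the theorem. The lower
bound is local, and its proof is the same on every manifold. For finiteness it
is usually enough to bound the periods of the orbits in one homotopy class. This
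needs no control of slopes, and an intersection number (Lemma~\ref{cover})
replaces all of Jaco--Shalen--Johannson theory. The configurations treated
separately in \cite[Sections 3.2 and 3.3]{BC} are covered at once by a choice of
two signs.

We share two inputs with \cite{BC}: the Reeb fields of Colin and Honda \cite{CH},
of which we need fewer properties, and the general facts on contact homology
listed in Section~\ref{hc}. We also keep three ideas from \cite{BC}: excluding
orbits by means of a transverse surface, changing the sign of the form across
the torus, and measuring logarithmic growth when the monodromy is hyperbolic.
Lemma~\ref{confine} is a variant of the Stokes argument of
\cite[Section 3.4]{BC}; related arguments appear in \cite[Section 5]{Va} and in
the blocking lemma of \cite{CGH}. Chaidez and Pan \cite{CP} have shown that
cylindrical contact homology detects the presence of Giroux torsion in a more
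general setting; see the account in \cite{BTZ}.

A contact form is \emph{hypertight} if its Reeb field has no contractible closed
orbit, and a contact structure is hypertight if it has such a form. We read
Theorem~\ref{main} with the conventions under which it is proved in \cite{BC}.
Contact homology comes with its splitting by free homotopy classes and its
filtration by the period; the filtration serves to distinguish structures only
on manifolds covered by a hyperbolic torus bundle. As in
\cite[Section 3.3]{BC}, a structure may fail to be coorientable. Its forms are
then defined up to sign, and its contact homology is that of the double cover
which coorients it. This happens in just one configuration, described in
Section~\ref{remarks}.

We fix an orientation of $V$ and consider positive contact structures.

\section{Construction of the family}\label{construction}

Put $T^2=\R^2/\Z^2$ and $e(t)=(\cos t,\sin t)$. A path $p=(p_1,p_2)$ in $\R^2$,
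defined on a compact interval $I$, gives a form on $T^2\times I$:
\[
\lambda_p=p_1(t)\,dx+p_2(t)\,dy,\qquad
\lambda_p\wedge d\lambda_p=\det(p,p')\,dx\wedge dt\wedge dy .
\]
Suppose that $\det(p,p')$ does not vanish. The Reeb field is tangent to each
torus $T^2\times\{t\}$, constant on it, and orthogonal to $p'(t)$. So a closed
orbit has a nonzero class $w\in\Z^2$, and its period lies between two fixed
positive multiples of $|w|$. If $\det(p',p'')$ does not vanish either, the Reeb
direction turns with nonzero speed. The orbits of a primitive class $w$ then
form Morse--Bott circles, whose number is bounded independently of $w$.

We write $\lambda=\lambda_e=\cos t\,dx+\sin t\,dy$. A form is \emph{standard}
near a boundary torus if, in some collar coordinates, it equals $\lambda_{Be}$
for a constant matrix $B\in GL_2(\R)$.

Let $T\subset V$ be an incompressible torus, and let $V'$ be $V$ cut open along
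$T$. It has one or two components, which are irreducible and have incompressible
boundary. Call a component \emph{thin} if it is diffeomorphic to
$T^2\times[-1,1]$ or to the twisted $I$--bundle over the Klein bottle,
\[
K=(T^2\times[-1,1])/\iota,\qquad \iota(x,y,t)=(x+\tfrac12,-y,-t).
\]
We have $\iota^*\lambda=\lambda$ and $\iota^*\lambda_{e'}=-\lambda_{e'}$. On
$T^2\times[-1,1]$ we use the form $\lambda$. On $K$ we use either $\lambda$ or
$\lambda_{e'}$, the latter being defined only up to sign.

Let $N$ be the union of the components that are not thin. The image of
$H^1(N;\Q)$ in $H^1(\partial N;\Q)$ is Lagrangian, so some integral class on $N$
is nonzero on every boundary torus. Represent its dual by an essential surface
which minimises the Thurston norm and meets each boundary torus in coherently
oriented curves. Discard the closed components and call the result $S$.

\begin{theorem}[Colin--Honda \cite{CH}]\label{ch}
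Let $N$ be a compact, oriented, irreducible 3--manifold, each component of which
is bounded by a nonempty union of incompressible tori, and let $S$ be a surface
as above. Then $N$ carries a hypertight contact form $\beta$ whose Reeb field is
tangent to $\partial N$ and positively transverse to $S$.
\end{theorem}

This is \cite[Th\'eor\`eme 1.3]{CH}, where $S$ is the first surface of the
sutured hierarchy used in the proof; a sharper version is quoted from there in
\cite[Section 2]{BC}. Let $u\in H^1(N;\Z)$ be dual to $S$. All we retain about
$S$ is that
\begin{equation}\label{positive}
u\ne0\text{ on each boundary torus, and }u(\gamma)\ge0
\text{ for each closed orbit $\gamma$ of $\beta$.}
\end{equation}

\begin{lemma}\label{collar}
The form $\beta$ extends to a contact form on an exterior collar of each
boundary torus, standard near the new boundary. A closed orbit in this collar
has nonzero homology class in the collar, and its period is bounded in terms of
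that class.
\end{lemma}

\begin{proof}
The Reeb field is tangent to the torus, so $\beta$ restricts to a closed,
nowhere zero form on it. Such a form is $dx$ for a suitable identification of
the torus with a quotient of $\R^2$ by a lattice. Extend $\beta$ slightly beyond
$\partial N$, and transport $x,y$ along a Legendrian vector field transverse to
the torus. Then $\beta=f_1dx+f_2dy$, with $(f_1,f_2)=(1,0)$ on the torus. By the
contact condition, the polar angle $t$ of $(f_1,f_2)$ is a transverse
coordinate. Changing the sign of $y$ if necessary, we have $t>0$ outside $N$.
Thus $\beta=F\lambda$, with $F=1$ at $t=0$.

On $\{0\le t\le\delta\}$, replace $F$ by $F_\delta=1+\chi(t/\delta)(F-1)$, where
$\chi=1$ near $0$ and $\chi=0$ near $1$. As $\delta\to0$, the function
$F_\delta$ tends to $1$ and $\partial_tF_\delta$ stays bounded. Hence the Reeb
field $R$ of $F_\delta\lambda$ satisfies
\[
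dx(R)=F_\delta^{-2}\,\partial_t(F_\delta\sin t)\ge\tfrac12
\]
for small $\delta$. A closed orbit $\gamma$ in the collar therefore has period
at most $2\int_\gamma dx$.
\end{proof}

With these collars added, $V'$ carries a form which is standard near its two
boundary tori. We recover $V$ by inserting between them a \emph{block}
$T^2\times[0,\ell]$, with $\ell=6\pi(k+1)$, oriented by $dx\wedge dt\wedge dy$.
Every diffeomorphism of $T^2$ is isotopic to a linear one, so we may assume that
the coordinates of the block continue the standard coordinates on both sides.
The forms to be joined are then $\lambda_{B_0e}$ and $\lambda_{B_1e}$, with
$\det B_i>0$.

Choose signs $\eps_0,\eps_1$ and a smooth path $B\colon[0,1]\to GL_2^+(\R)$
equal to $\eps_iB_i$ near $i=0,1$ and to the identity on $[\frac13,\frac23]$. On
the block use $\lambda_p$, where
\[
p(t)=B(t/\ell)\,e(t).
\]
Both $\det(p,p')$ and $\det(p',p'')$ equal $\det B(t/\ell)+O(1/k)$. From now on
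$k$ is so large that they are positive. We obtain a contact structure $\xi_k$ on
$V$, with a form $\alpha_k$ defined up to sign. The middle third of the block is
a copy of $(T^2\times[0,2\pi(k+1)],\lambda)$. The signs, and the form on $K$,
will be fixed later, independently of $k$.

The block, the collars, the thin pieces and the components of $N$ are bounded by
incompressible tori which the Reeb flow preserves. So each closed orbit lies in
one of these pieces, and each piece is $\pi_1$--injective. No closed orbit is
contractible in its piece. Hence $\xi_k$ is hypertight.

\section{Proof of Theorem \ref{main}}

We define $\rho$ in Section~\ref{hc} and bound it from below in
Section~\ref{lower}. We then prove \eqref{goal} in Section~\ref{thick} when
$N\neq\emptyset$, and in Section~\ref{thin} when $N=\emptyset$.

\subsection{Contact homology}\label{hc}

We use cylindrical contact homology over $\Q$, introduced in \cite{EGH}. For its
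construction in the hypertight case see \cite{BH} and \cite{HN}; homotopy
classes, filtrations and degenerate forms are treated in
\cite[Section 1.6]{HN}.

Let $\alpha$ be a hypertight form on a closed 3--manifold $M$, and let $h$ be a
free homotopy class of loops. The letters $L,L'$ denote positive numbers which
are not periods of $\alpha$; such numbers are dense. Take a sufficiently small
perturbation $\alpha'$ of $\alpha$ whose orbits of period at most $L$ are
nondegenerate, and a generic almost complex structure $J$ on $\R\times M$
adapted to $\alpha'$. The good orbits of $\alpha'$ in $h$ of period less than
$L$ generate a finite-dimensional complex, whose differential counts
$J$--holomorphic cylinders of index one. (Embedded orbits are good.) Its
homology $HC^{h,L}(\alpha)$ is independent of the choices. For $L<L'$, one
perturbation serves for both numbers, and the inclusion of complexes induces a
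map $HC^{h,L}(\alpha)\to HC^{h,L'}(\alpha)$. The direct limit is $HC^h(\alpha)$.
Put
\[
r(\alpha,h,L)=\operatorname{rank}\bigl(HC^{h,L}(\alpha)\to HC^h(\alpha)\bigr).
\]
We need three standard facts.

\begin{enumerate}
\item[(a)] If the periods of the orbits in $h$ are bounded, then $HC^h(\alpha)$
is finite-dimensional. Indeed, for $L<L'$ beyond the bound, a small perturbation
has the same complex at levels $L$ and $L'$.

\item[(b)] If two hypertight forms $\alpha_1,\alpha_2$ define the same
cooriented structure, the cobordism between them gives an isomorphism
$HC^h(\alpha_1)\cong HC^h(\alpha_2)$ which increases periods by at most a
constant factor $C$. So $r(\alpha_1,h,L)\le r(\alpha_2,h,L')$ for $L'\ge CL$
\cite{EGH,HN}.

\item[(c)] A Morse--Bott circle of orbits can be perturbed into two
nondegenerate orbits. For the form $\lambda$ on $T^3=T^2\times\R/2\pi\Z$, a
primitive class $w\in\Z^2$ contains exactly one such circle, and
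$HC^{w,L}(\lambda)\cong H_*(S^1;\Q)=\Q^2$ for $L>|w|$ \cite{Bo}.
\end{enumerate}

Now let $\xi$ be a hypertight structure on $V$, with hypertight form
$\pm\alpha$. Let $\wh V$ be the double cover consisting of the coorientations of
$\xi$. It carries a true hypertight form $\wh\alpha$. When $\xi$ is
coorientable, it is just $(V,\alpha)\sqcup(V,-\alpha)$. A free homotopy class
$h$ along which $\xi$ is coorientable has one or two lifts $\wh h$ to $\wh V$.
Define
\[
\rho_0(\xi,h)=\min_{\wh h}\ \dim HC^{\wh h}(\wh\alpha),\qquad
\rho_1(\xi,h)=\min_{\wh h}\ \limsup_{L\to\infty}
\frac{r(\wh\alpha,\wh h,L)}{\log L}.
\]
By (b), and because $\log(CL)/\log L\to1$, these numbers do not depend on
$\alpha$. An isotopy preserves $h$, so they are isotopy invariants of $\xi$.

We shall take for $h$ the class of a primitive vector $v\in\Z^2$ of the block,
independent of $k$. It suffices to prove \eqref{goal} for one of
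$\rho_0(\,\cdot\,,h)$ and $\rho_1(\,\cdot\,,h)$.

\subsection{The lower bound}\label{lower}

\begin{lemma}\label{confine}
Let $Z=T^2\times[a,b]$ be embedded $\pi_1$--injectively in $M$, and let
$\alpha'$ be a contact form equal to $\lambda$ near $\partial Z$. Let $w\in\Z^2$
satisfy $\langle w,e(a)\rangle<0$ and $\langle w,e(b)\rangle<0$. If a
holomorphic cylinder in $\R\times M$ joins two closed orbits, one of which lies
in $Z$ and has class $w\in H_1(Z)$, then the cylinder lies in $\R\times Z$.
\end{lemma}

\begin{proof}
Let $f\colon\R\times S^1\to M$ be the projection of the cylinder. Recall that
$f^*d\alpha'\ge0$, with equality only where the image of $df$ lies in the Reeb
direction. Shrinking $[a,b]$ slightly, we may assume that $\partial Z$ is
transverse to $f$ and misses both limit orbits. Then $f^{-1}(\partial Z)$ is a
finite union of circles, and we must show that it is empty.

Suppose that one of these circles bounds a disc $D$. Its image is contractible
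in $M$, hence in $\partial Z$. The form $\alpha'$ is closed on $\partial Z$, so
$\int_Df^*d\alpha'=0$. Thus the image of $df$ lies in the Reeb direction on all
of $D$. This direction is tangent to $\partial Z$, which contradicts
transversality along $\partial D$.

So all the circles are essential. Suppose there is one, and let $\sigma$ be the
nearest to the given end, oriented like $S^1$. Then $f(\sigma)$ has class $w$ in
$Z$, so $\int_\sigma f^*\alpha'$ equals $\langle w,e(a)\rangle$ or
$\langle w,e(b)\rangle$, and is negative. But by Stokes' theorem, applied
between $\sigma$ and the negative end, this integral is at least the period of
the negative limit orbit. This is a contradiction.
\end{proof}

\begin{proposition}\label{bound}
Let $\alpha$ be a hypertight form on a closed manifold $M$, equal to $\lambda$
or to $-\lambda$ on a $\pi_1$--injective domain $T^2\times[0,2\pi(k+1)]$. Let
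$n(L)$ be the number of primitive vectors $w\in\Z^2$ with $|w|<L$ which
represent a given free homotopy class $h$ of $M$. Then
\[
r(\alpha,h,L)\ge 2k\,n(L).
\]
\end{proposition}

\begin{proof}
Reversing $x$ and $y$ if necessary, assume that the form is $\lambda$. For each
of these $w$, there are $k$ angles $\theta\in[\pi,(2k+1)\pi)$ with
$e(\theta)=w/|w|$. For each pair $(w,\theta)$, choose
\[
a\in(\theta-\pi,\theta-\tfrac\pi2),\qquad b\in(\theta+\tfrac\pi2,\theta+\pi)
\]
with irrational tangents, and put $Z=T^2\times[a,b]$. Fix $L'>L$. The finitely
many tori in the boundaries $\partial Z$ contain no closed orbit, so the
perturbation $\alpha'$ used at level $L'$ can be taken equal to $\lambda$ near
them.

Let $C_{w,\theta}$ be spanned by the generators which lie in $Z$ and have class
$w$ there. Their periods are close to $|w|$, hence less than $L$. Different
pairs $(w,\theta)$ give disjoint sets of generators. By Lemma~\ref{confine}, no
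cylinder joins a generator of $C_{w,\theta}$, in either direction, to a
generator outside $C_{w,\theta}$. So $\bigoplus C_{w,\theta}$ is a direct summand
of the complexes at both levels $L$ and $L'$.

The lemma also shows that the differential of $C_{w,\theta}$ counts only
cylinders in $\R\times Z$. As $b-a<2\pi$, we can regard $Z$ as a subset of $T^3$,
extend $\alpha'|_Z$ to a small perturbation of $\lambda$, and extend $J$. In
$T^3$, all the generators of class $w$ lie in $Z$, and by the lemma so do the
cylinders between them. Thus $C_{w,\theta}$ is the complex in (c), and its
homology has dimension two.

Consequently $HC^{h,L}(\alpha)\to HC^{h,L'}(\alpha)$ has rank at least
$2k\,n(L)$ for every $L'>L$. Its source is finite-dimensional, so the same holds
for the map to the direct limit.
\end{proof}

The block has two lifts to $\wh V$, and each lift of $h$ is represented by $v$ in
one of them. So, whatever the choice of $v$ and of the signs,
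\begin{equation}\label{rank}
\rho_0(\xi_k,h)\ge2k .
\end{equation}

\subsection{Some component of $V'$ is not thin}\label{thick}

By \eqref{rank} and (a), it is enough to find a lift of $h$ in which the periods
are bounded.

Let $P$ be the closure of $V\setminus N$. It consists of the block, the collars
and at most one copy of $K$, so it is diffeomorphic to $T^2\times I$ or to $K$.
Let $W\to V$ be the covering associated with $\pi_1(T)=\Z^2$. It contains a
thickened torus $\wt P$ which carries $\pi_1(W)$ and covers $P$ once or twice.
Each of the two boundary tori $T_0,T_1$ of $\wt P$ separates $W$, since every
loop can be homotoped off it. Let $N_i$ be the component of the preimage of $N$
adjacent to $T_i$. The components of $N$ are $\pi_1$--injective in $V$, so the
inclusions $T_i\subset N_i\subset W$ are isomorphisms on $\pi_1$. We identify
their first homology groups with $\Z^2$.

The next lemma is a form of a classical property of peripheral subgroups.

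\begin{lemma}\label{cover}
The image $\Lambda_i$ of $H_1(\partial N_i\setminus T_i)$ in $H_1(N_i)=\Z^2$ has
rank at most one.
\end{lemma}

\begin{proof}
Otherwise there are loops $\gamma_1,\gamma_2$ in $\partial N_i\setminus T_i$
which are homologous in $N_i$ to loops $\gamma_1',\gamma_2'$ in $T_i$ with
$\gamma_1'\cdot\gamma_2'\ne0$. The intersection form of $\partial N_i$ vanishes
on the kernel of $H_1(\partial N_i)\to H_1(N_i)$. Hence
\[
0=(\gamma_1-\gamma_1')\cdot(\gamma_2-\gamma_2')
=\gamma_1\cdot\gamma_2+\gamma_1'\cdot\gamma_2',
\]
and $\gamma_1\cdot\gamma_2\neq0$. The components of $\partial N_i$ are planes,
cylinders or tori, so $\gamma_1$ and $\gamma_2$ lie in a second boundary torus
$T'$.

By the sphere theorem the components of $N$ are aspherical, so
$H_2(N_i)=H_2(T^2)=\Z$. The classes of $T_i$ and $T'$ are therefore linearly
dependent. Thus $H_3(N_i,\partial N_i)\neq0$, and $N_i$ is compact. So a boundary
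subgroup has finite index in the fundamental group of a component of $N$. But a
compact, orientable, irreducible 3--manifold in which the group of an
incompressible boundary torus has finite index is $T^2\times I$ or $K$
\cite[Theorem 10.5]{He}. This contradicts the definition of $N$.
\end{proof}

By \eqref{positive}, $u$ pulls back to a nonzero linear form $u_i$ on
$H_1(N_i)=\Z^2$. Choose a primitive vector
\[
v\notin\Lambda_0\cup\Lambda_1\cup\ker u_0\cup\ker u_1,
\]
and define signs $s_0,s_1$ by the condition $s_iu_i(v)<0$.

The group $\pi_1(W)$ comes from the block, so $\pm\alpha_k$ lifts to a true form
$\wt\alpha$ on $W$. We make the choices left open in Section~\ref{construction}
so that
\[
\wt\alpha=s_i\beta\quad\text{on }N_i,\qquad i=0,1.
\]
If $P=T^2\times I$, number the $T_i$ like the ends of the block and take
$\eps_i=s_i$. If $P\cong K$, take $\eps_0=\eps_1=1$, and put on the thin piece
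the form $\lambda$ if $s_0=s_1$ and the form $\lambda_{e'}$ otherwise. The deck
involution of $\wt P\to P$ exchanges $T_0$ and $T_1$ and multiplies $\wt\alpha$
by $s_0s_1$, so one of the two choices of $\wt\alpha$ has the required signs.

We claim that every closed orbit $\gamma$ of $\wt\alpha$ of class $v$ lies in
$\wt P$. If not, it lies beyond one of the invariant tori $T_i$. Since
$\partial N_i$ is invariant, there are two possibilities.
\begin{itemize}
\item The orbit is contained in $N_i$. It projects to a closed orbit of
$s_i\beta$, so $s_iu_i(v)\ge0$ by \eqref{positive}.
\item The orbit is disjoint from $N_i$. Then the surface
$\partial N_i\setminus T_i$ separates it from $\wt P$. The class $v$ is
represented on both sides of this surface, so $v\in\Lambda_i$ by the
Mayer--Vietoris sequence.
\end{itemize}
Both contradict our choices, and the claim follows.

The manifold $\wt P$ is a finite union of invariant thickened tori, each of which
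carries a form $\lambda_p$ or is a collar from Lemma~\ref{collar}. So its orbits
of class $v$ have bounded periods. Finally, $\wt\alpha$ determines a covering of
a component of $\wh V$ by $W$, which sends $v$ to a lift $\wh h$ of $h$. By
homotopy lifting, each closed orbit in $\wh h$ lifts to a closed orbit of class
$v$ in $W$, with the same period. Hence the periods in $\wh h$ are bounded, and
$2k\le\rho_0(\xi_k,h)<\infty$.

\subsection{Every component of $V'$ is thin}\label{thin}

Here $V$ is a torus bundle or a union of two copies of $K$. Take
$\eps_0=\eps_1=1$ and use $\lambda$ on the thin pieces, so that $\alpha_k$ is a
true form. The subgroup $\pi_1(T)=\Z^2$ is normal in $\pi_1(V)$, with quotient
$\Z$ or $\Z/2*\Z/2$. Conjugation therefore acts on it through a group
$G\subset GL_2(\Z)$ having a subgroup $\langle A\rangle$ of index at most two,
with $A\in SL_2(\Z)$.

The vectors which represent $h$ are those of $Gv$. A closed orbit in $h$ lies in
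the block or lifts to one of the pieces $T^2\times[-1,1]$. There it has a class
$w\in Gv$, and its period is comparable to $|w|$.

If $|\tr A|\le2$, then $A$ has finite order or has an integral eigenvector with
eigenvalue $\pm1$. So we can choose a primitive $v$ with $Gv$ finite. The periods
in $h$ are then bounded, and $2k\le\rho_0(\xi_k,h)<\infty$ by \eqref{rank}
and (a).

If $|\tr A|>2$, then $A$ has irrational eigenlines and spectral radius $\mu>1$.
For each nonzero $w\in\Z^2$, the norm $|A^jw|$ is comparable to $\mu^{|j|}$. So
for every primitive $v$, the number $n(L)$ of elements of $Gv$ of norm less than
$L$ is comparable to $\log L$ for large $L$. In particular $G$ has infinitely
many orbits of primitive vectors. Choose $v$ so that $Gv$ avoids the Reeb
directions on the central Klein bottles of the copies of $K$, if there are any.

For fixed $k$, the orbits in $h$ of period less than $L$ now form $O(\log L)$
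Morse--Bott circles. By (c) they give $O(\log L)$ generators, so
$\rho_1(\xi_k,h)<\infty$. Proposition~\ref{bound}, applied to $\alpha_k$ and to
$-\alpha_k$, gives
\[
\rho_1(\xi_k,h)\ge 2k\,\limsup_{L\to\infty}\frac{n(L)}{\log L},
\]
and this upper limit is positive and independent of $k$.

Thus \eqref{goal} holds for every $V$, and Theorem~\ref{main} is proved.\qed

\section{Remarks and generalisations}\label{remarks}

The structures $\xi_k$ are coorientable if $N$ is empty or disconnected. If $N$
is connected and $u_1$ is not a negative multiple of $u_0$, we can choose $v$
with $u_0(v)<0$ and $u_1(v)<0$, and they are again coorientable. In the remaining
configuration, the lifts of $\partial S$ have the same oriented slope at the two
ends of $\wt P$. Equal slopes are also what leads to non-coorientable structures
in \cite[Section 3.3]{BC}; here they may occur with $P\cong K$ as well.

Our argument selects an infinite subfamily of the $\xi_k$, which is what
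Theorem~\ref{main} asks for. It does not give the exact ranks found in
\cite{BC}. On the other hand, Proposition~\ref{bound} assumes nothing about the
complement of the torsion domain beyond hypertightness. If a hypertight form
contains such domains along several incompressible tori, with parameters
$k_1,\dots,k_m$, then its contact homology has dimension at least $2k_j$ in every
primitive class of the $j$th torus. This nonvanishing needs no hypothesis on
slopes; compare \cite[Th\'eor\`eme 4.1]{BC} and \cite{CP}.

\end{document}
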